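\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of eigenfunction concentration in polyhedral billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceki\'c, Georgiev and Mukherjee proved that every Dirichlet or Neumann eigenfunction of a convex polyhedron has a fixed fraction of its mass in any given neighbourhood of the codimension two skeleton. We give a short proof of this theorem. The dynamical part is a packing argument for parallel trajectories, and the control estimate follows from a pointwise identity for Fourier transforms. Only textbook facts about elliptic equations and semiclassical measures are quoted. The proof does not use convexity.
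\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note deals with two linked properties of a polyhedron $P\subset\RR^n$, $n\ge2$, one dynamical and one spectral. Both concern a neighbourhood $U$ of the $(n-2)$-skeleton $\cS$ of $\partial P$.

The dynamical property is that few billiard trajectories avoid $U$. Galperin, Kr\"uger and Troubetzkoy \cite{GKT} showed, in dimensions two and three, that such a trajectory visits the faces in a periodic order. For polygons, Delman and Galperin \cite{DG} showed that these trajectories form finitely many parallel families.

The spectral property is that eigenfunctions cannot avoid $U$. Hassell, Hillairet and Marzuola \cite{HHM} proved this for polygons, building on work of Burq and Zworski \cite{BZ,BZ1} and of Marzuola \cite{M}. Ceki\'c, Georgiev and Mukherjee \cite{CGM} proved it for convex polyhedra in all dimensions. Our purpose is to simplify their proof.

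We use very little about polyhedra. Throughout, $P\subset\RR^n$ is a bounded connected open set, $n\ge2$, and $\cS\subset\partial P$ is a non-empty closed set such that
\begin{equation}\label{eq:H}
\text{near each point of $\partial P\setminus\cS$, the set $P$ coincides with an open half-space.}\tag{H}
\end{equation}

\begin{theorem}\label{thm:main}
For every neighbourhood $U$ of $\cS$ in $\overline P$ there is $c=c(P,U)>0$ such that all Dirichlet and all Neumann eigenfunctions $u$ of the Laplacian on $P$ satisfy
\[
\int_{U\cap P}|u|^2\ \ge\ c\int_P|u|^2 .
\]
\end{theorem}

When $P$ is the interior of a convex polyhedron and $\cS$ is its $(n-2)$-skeleton, this is \cite[Theorem 1.1]{CGM}. Condition \eqref{eq:H} also covers the domains of \cite[Corollary 1.2]{CGM}. It covers non-convex polyhedra as well, and for these the result appears to be new when $n\ge3$.

We keep the general scheme of \cite{HHM,CGM}. If the theorem failed, some semiclassical measure would be carried by the trajectories that avoid $U$. This is excluded by two properties.
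\begin{itemize}
\item[(P1)] The trajectories that avoid $U$ lie in finitely many periodic tubes.
\item[(P2)] A solution of the Helmholtz equation on a periodic tube is controlled by its values on a shell around the core of the tube, uniformly in the frequency.
\end{itemize}

In \cite{CGM}, property (P1) is obtained from maximal tubes, Brouwer's theorem and uniform recurrence, together with a study of the singular points on the boundary of a maximal tube. A periodic tube may close up with an irrational twist. For (P2), the authors therefore expand in Bohr's almost periodic series and treat each coefficient by a second semiclassical measure argument on the cross-section. The two parts are joined using pseudodifferential operators on a mapping torus. The recent resolvent estimate of Qu and Duan \cite{QD} follows the same route and quotes the dynamical results of \cite{CGM}. We know of no other proof for $n\ge3$.

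\subsection{A brief outline of the proof}
For (P1), we show directly that the trajectories avoiding $U$ have finitely many itineraries; periodicity is then automatic. If there were infinitely many, we could keep adding lines to a family of well separated parallel lines meeting $\overline P$, which is absurd. As a tube we take a thin neighbourhood of all the avoiding trajectories with a given itinerary. The parallel trajectories in its shell then enter $U$ by definition, so no singular point has to be located.

For (P2), we unroll the tube in $\RR^n$, cut off after many periods, and take the ordinary Fourier transform. The twist plays no role. To join the two parts, we select the direction of the tube by averaging finitely many translates of the eigenfunction.

Several ingredients are borrowed. Unfolding, Lemma \ref{lem:parallel}, and the idea of following nearly parallel trajectories for a long time are classical; see \cite{GKT}. The distance between parallel trajectories is also used in \cite{Li} to study the coding of polygons with holes. The construction of an asymptotic pair in an infinite subshift is standard in topological dynamics \cite{GH}. Lemma \ref{lem:fourier} is a Euclidean version of the estimate of Burq and Zworski \cite{BZ,BZ1}, and differentiating the symbol to estimate a compactly supported function is an idea of H\"ormander \cite{Ho}. The main new step is the packing argument in Theorem \ref{thm:finite}.

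\subsection{Open questions}
As in \cite{CGM}, the constant $c$ comes from compactness, and we do not settle the question raised there of how it depends on $U$. We also do not reprove the bounds of \cite{CGM} on the lengths of tubes, or their control estimate for curved cross-sections. Theorem \ref{thm:main} needs neither.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and recalls semiclassical measures. Sections \ref{sec:dyn} and \ref{sec:control} prove (P1) and (P2), and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We first remove the boundary by doubling, and then state what we need about semiclassical measures. We may and do assume that $U$ is open in $\overline P$.

\subsection{The double and the trapped set}
A \emph{face} is a connected component of $\partial P\setminus\cS$. By \eqref{eq:H}, it is an open subset of a hyperplane, and its boundary in that hyperplane lies in $\cS$. Only finitely many faces meet the compact set $\overline P\setminus U$.

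Glue two copies, or \emph{sheets}, of $\overline P\setminus\cS$ along the faces. The result is a flat manifold $D_0$ without boundary, whose charts across a face are given by reflection. A Dirichlet eigenfunction extends oddly, and a Neumann eigenfunction evenly, to a weak solution of $(\Delta+\lambda)u=0$ on $D_0$. The extension is therefore real analytic.

Let $Q\subset D_0$ be the compact set lying over $\overline P\setminus U$. A unit speed geodesic of $D_0$ is \emph{trapped} if it is defined for all $t\in\RR$ and stays in $Q$. The velocity vectors of trapped geodesics form a compact subset $K$ of the unit sphere bundle $SD_0$.

\subsection{Semiclassical measures}\label{subsec:measures}
We identify vectors with covectors. Let $(u_j)$ be bounded in $L^2(D_0)$, with $(h_j^2\Delta+1)u_j=0$ and $h_j\to0^+$. After passing to a subsequence, there is a non-negative Radon measure $\mu$ on $SD_0$, invariant under the geodesic flow wherever that flow is defined, such that
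\[
\langle a(x,h_jD)u_j,u_j\rangle\longrightarrow\int a\,d\mu,\qquad a\in C_c^\infty(T^*D_0).
\]
See \cite[Theorems E.42--E.44]{DZ} or \cite[Chapter 5]{Zw}.

We use this only for translations. In a Euclidean chart, translation by $hz$ has symbol $e^{iz\cdot\xi}$. Hence, for a test function $\theta$ and $z,z'\in\RR^n$,
\begin{equation}\label{eq:corr}
\int\theta(x)\,u_j(x+h_jz)\,\overline{u_j(x+h_jz')}\,dx\longrightarrow\int\theta(x)\,e^{i(z-z')\cdot\xi}\,d\mu(x,\xi).
\end{equation}
(The symbol is not compactly supported in $\xi$. However, truncating it at $|\xi|\sim M$ costs only $O(1/M)$, because $h_j\nabla u_j$ is bounded in $L^2_{\rm loc}$ by Caccioppoli's inequality.) In particular, the projection of $\mu$ to $D_0$ is the vague limit of $|u_j|^2dx$.

If $F$ is a local isometry from an open set $V\subset\RR^n$ to $D_0$, then $\mu$ pulls back locally to a measure $F^*\mu$ on $V\times S^{n-1}$. By a partition of unity, \eqref{eq:corr} holds on $V$ for $u_j\circ F$ and $F^*\mu$.

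\section{Billiard dynamics}\label{sec:dyn}

After setting up the coding and unfolding of trapped trajectories, we prove that they have finitely many itineraries. Each itinerary then gives a periodic tube.

\subsection{Itineraries and unfolding}
A trapped geodesic is never tangent to a face, since it would then run inside that face until it reached $\cS$. It meets a face in every time interval longer than $\diam P$. So it projects to a billiard trajectory in $\overline P$, also called trapped, with infinitely many bounces in both time directions.

Let $X$ be the set of pairs $\rho=(x,\xi)$, where $x$ is a bounce point of a trapped trajectory and $\xi$ is the outgoing unit velocity. It is compact because $K$ is. Let $f:X\to X$ send each bounce to the next one, and let $\ell(\rho)$ be the oriented line $x+\RR\xi$.

A \emph{chord} is an oriented segment with its endpoints on faces and its interior in $P$. By \eqref{eq:H}, if an oriented line contains a chord, then every nearby oriented line contains a nearby chord with the same initial and final faces. It follows that $f$ is a homeomorphism. Since $X$ is compact, it also follows that there is $r>0$, fixed from now on, with this property:
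\begin{equation}\label{eq:r}
\begin{minipage}{0.85\textwidth}
for each $\rho\in X$, every translate of $\ell(\rho)$ by less than $r$ contains a chord from the face of $\rho$ to the face of $f\rho$.
\end{minipage}
\end{equation}

The \emph{itinerary} of $\rho$ is $w(\rho)=(w_i)_{i\in\ZZ}$, where $w_i$ is the face of $f^i\rho$. The alphabet is finite, and each $w_i$ is a locally constant function of $\rho$. So the set $\Sigma=\{w(\rho):\rho\in X\}$ is compact in the product topology, and the shift maps it onto itself.

Given an itinerary, let $\sigma_i$ be the reflection in the hyperplane of $w_i$. Define isometries $g_i$ of $\RR^n$ by $g_0=\mathrm{id}$ and $g_i=g_{i-1}\sigma_i$ for all $i\in\ZZ$. Thus $g_i$ depends only on the symbols from place $0$ to place $i$. Applying $g_i$ to the chord issuing from $f^i\rho$, for each $i$, lays the chords end to end along $\ell(\rho)$. This is the \emph{unfolding} of the trajectory. In particular,
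\begin{equation}\label{eq:unfold}
g_i\,\ell(f^i\rho)=\ell(\rho)\qquad\text{as oriented lines.}
\end{equation}

\begin{lemma}\label{lem:parallel}
Let $\rho=(x,\xi)$ and $\rho'=(x',\xi')$ belong to $X$.
\begin{itemize}
\item[(a)] If their itineraries agree at all places $i\le0$, or at all places $i\ge0$, then $\xi=\xi'$.
\item[(b)] Every translate of $\ell(\rho)$ by less than $r$ is the unfolding of a billiard trajectory, not necessarily trapped, with itinerary $w(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $t_i,t_i'$ be the times of the $i$-th bounces. For the places $i$ in question, both $x+t_i\xi$ and $x'+t_i'\xi'$ lie in $g_i\overline P$. So $t_i\xi-t_i'\xi'$ stays bounded, while $t_i$ and $t_i'$ tend to infinity with the same sign. As $\xi,\xi'$ are unit vectors, they are equal.

(b) By \eqref{eq:r} and \eqref{eq:unfold}, for each $i$ the translate contains a chord of $g_iP$ from $g_iw_i$ to $g_iw_{i+1}=g_{i+1}w_{i+1}$. These chords fit end to end, since the line meets the hyperplane of each $g_iw_i$ only once. They cover the line, since the $i$-th one lies within $\diam P$ of $x+t_i\xi$. Applying $g_i^{-1}$ to the $i$-th chord gives the required trajectory.
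\end{proof}

When $\rho,\rho'\in X$ have the same direction, we write $d(\rho,\rho')$ for the distance between $\ell(\rho)$ and $\ell(\rho')$. It is continuous on the set of such pairs. By \eqref{eq:unfold}, for such a pair,
\begin{equation}\label{eq:d}
d(f^k\rho,f^k\rho')=d(\rho,\rho')\quad\text{if the itineraries agree from place $0$ to place $k\in\ZZ$.}
\end{equation}

\subsection{The finite tube condition}

\begin{theorem}\label{thm:finite}
The set $\Sigma$ is finite.
\end{theorem}

\begin{proof}
Suppose not. Then the set $\Sigma'$ of its accumulation points is non-empty, closed and shift invariant. Call $(\rho_1,\dots,\rho_m)\in X^m$ a \emph{packing} if its members have a common itinerary, this itinerary lies in $\Sigma'$, and $d(\rho_a,\rho_b)\ge r$ for $a\ne b$. (The directions agree by Lemma \ref{lem:parallel}(a).) The packings of size $m$ form a compact set, which is invariant under $f^{\pm1}$ by \eqref{eq:d}. Packings of size one exist. The size is bounded, because the lines $\ell(\rho_a)$ are parallel, are $r$-separated, and meet $\overline P$. Choose a packing $(\rho_1,\dots,\rho_m)$ of the largest size, and let $w$ be its itinerary.

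Since $w\in\Sigma'$, there are $\rho^j\in X$ with $w(\rho^j)\ne w$ and $w(\rho^j)\to w$. Let $k_j$ be a place of least absolute value at which $w(\rho^j)$ and $w$ differ. Passing to a subsequence, we may assume that $k_j\to+\infty$; the case $k_j\to-\infty$ is the same with past and future exchanged. Let $(\rho_0',\rho_1',\dots,\rho_m')$ be a limit point of
\[
\big(f^{k_j-1}\rho^j,\ f^{k_j-1}\rho_1,\ \dots,\ f^{k_j-1}\rho_m\big).
\]
Then $(\rho_1',\dots,\rho_m')$ is a packing. Its itinerary agrees with that of $\rho_0'$ at all places $i\le0$ and differs from it at place $1$. By Lemma \ref{lem:parallel}(a), all $m+1$ points have the same direction. They lie on the same face, so Lemma \ref{lem:parallel}(b) and the disagreement at place $1$ give $d(\rho_0',\rho_a')\ge r$ for $a=1,\dots,m$.

Now apply $f^{-k}$ to these $m+1$ points, with $k>0$. Their itineraries then agree at all places $i\le k$, and by \eqref{eq:d} their mutual distances are unchanged. The last $m$ of them still form a packing. Hence any limit point as $k\to\infty$ is a packing of size $m+1$, a contradiction.
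\end{proof}

Write points of $\RR^n$ as $(y,t)\in\RR^{n-1}\times\RR$. By a \emph{periodic tube} with \emph{core} $C$ we mean a local isometry $F:\Omega\times\RR\to D_0$, where $C\subset\RR^{n-1}$ is compact and $\Omega=\{y:\dist(y,C)<r\}$, such that
\begin{equation}\label{eq:periodic}
F(\cR y,t+L)=F(y,t)
\end{equation}
for some $L>0$ and some isometry $\cR$ of $\RR^{n-1}$ with $\cR C=C$. We do not require $\Omega$ to be convex, or even connected.

\begin{prop}\label{prop:tubes}
There are finitely many periodic tubes such that every trapped geodesic is, up to a shift of time, of the form $F(y,\cdot)$ in one of them. In each of these tubes, $F(y,\cdot)$ is trapped if and only if $y\in C$.
\end{prop}

\begin{proof}
Fix $w\in\Sigma$, and let $X(w)\subset X$ be the compact set of points with itinerary $w$. By Lemma \ref{lem:parallel}(a) they have a common direction, which we take to be that of the $t$-axis. Define $C$ by
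\[
C\times\RR=\bigcup_{\rho\in X(w)}\ell(\rho).
\]
By Lemma \ref{lem:parallel}(b), the hyperplanes of the faces $g_iw_i$ cut $\Omega\times\RR$ into consecutive slices, and the $i$-th slice lies in $g_i(\overline P\setminus\cS)$. Let $F$ map it by $g_i^{-1}$ into one sheet of $D_0$ for even $i$, and into the other for odd $i$. Since $g_i^{-1}=\sigma_ig_{i-1}^{-1}$, this defines a local isometry. The geodesic $F(y,\cdot)$ projects to the trajectory with itinerary $w$ and unfolding $\{y\}\times\RR$, so it is trapped exactly when $y\in C$. Taking all $w$ in the finite set $\Sigma$, and both assignments of the sheets, we obtain every trapped geodesic.

It remains to check \eqref{eq:periodic}. The shift permutes the finite set $\Sigma$, so $w$ has an even period $p>0$, and $g_{i+p}=g_pg_i$ for all $i$. Since $f^p$ permutes $X(w)$, \eqref{eq:unfold} shows that $g_p$ permutes the oriented lines $\{y\}\times\RR$, $y\in C$. Therefore $g_p(y,t)=(\cR y,t+L)$, where $\cR$ is an isometry with $\cR C=C$. This map carries the $i$-th slice onto the $(i+p)$-th, so $L>0$ and $F\circ g_p=F$.
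\end{proof}

\section{A control estimate on a periodic tube}\label{sec:control}

We prove an inequality for compactly supported functions on $\RR^n$ and apply it to a long piece of a tube. Here $\|\cdot\|$ is the norm of $L^2(\RR^n)$, the Fourier transform is unitary, and $(\eta,\tau)$ is dual to $(y,t)$.

\begin{lemma}\label{lem:fourier}
Let $\phi,a\in C_c^\infty(\RR^n)$ and $b\in C_c^\infty(\RR^n;\mathbb C^{n-1})$ be supported in $\{|y|\le R\}$. If $(\Delta+\lambda)\phi=a+\dv_yb$ for some $\lambda\in\RR$, then
\[
\|\phi\|\le2(1+R)^3\big(\|a\|+\|b\|\big).
\]
\end{lemma}

\begin{proof}
Put $q=\hat a+i\eta\cdot\hat b$, so that $q=(\lambda-|\eta|^2-\tau^2)\hat\phi$. Differentiating in $\eta$ gives an identity from which $\lambda$ has disappeared:
\begin{equation}\label{eq:wronskian}
2\eta\,\hat\phi^{\,2}=q\,\nabla_\eta\hat\phi-\hat\phi\,\nabla_\eta q .
\end{equation}
Both $|q|$ and $|\nabla_\eta q|$ are at most $(1+|\eta|)G$, where $G=|\hat a|+|\hat b|+|\nabla_\eta\hat a|+|\nabla_\eta\hat b|$. By the support condition, $\|G\|\le(1+R)(\|a\|+\|b\|)$ and $\|\nabla_\eta\hat\phi\|\le R\|\phi\|$. For $|\eta|\ge1/(2R)$, identity \eqref{eq:wronskian} yields $|\hat\phi|^2\le(1+R)\,G\,(|\hat\phi|+|\nabla_\eta\hat\phi|)$. Hence
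\[
\int_{|\eta|\ge1/(2R)}|\hat\phi|^2\,d\eta\,d\tau\le(1+R)^3\big(\|a\|+\|b\|\big)\|\phi\| .
\]
For each $\eta$, Plancherel in $t$ and Cauchy--Schwarz in $y$ give $\int|\hat\phi(\eta,\tau)|^2d\tau\le(R/\pi)^{n-1}\|\phi\|^2$. The ball $|\eta|\le1/(2R)$ has volume at most $R^{1-n}$, so
\[
\int_{|\eta|\le1/(2R)}|\hat\phi|^2\,d\eta\,d\tau\le\pi^{1-n}\|\phi\|^2\le\tfrac12\|\phi\|^2 .
\]
Adding the two bounds proves the lemma.
\end{proof}

For a periodic tube with core $C$, define an open neighbourhood of the core and a compact shell around it by
\[
\Omega'=\{y:\dist(y,C)<r/3\},\qquad\omega=\{y:r/3\le\dist(y,C)\le2r/3\}.
\]

\begin{prop}\label{prop:control}
There is $A>0$, depending only on $C$ and $r$, with the following property. If $v\in C^\infty(\Omega\times\RR)$ satisfies $v(\cR y,t+L)=v(y,t)$ and $(\Delta+\lambda)v=0$ for some $\lambda\in\RR$, then for every interval $I$ of length $L$,
\[
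\|v\|_{L^2(\Omega'\times I)}\le A\,\|v\|_{L^2(\omega\times I)} .
\]
\end{prop}

\begin{proof}
Neither side depends on $I$, because $\cR$ preserves $\Omega'$ and $\omega$. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega'$ and to $0$ outside $\Omega'\cup\omega$. For an integer $N\ge1$, choose a smooth $\psi:\RR\to[0,1]$ that equals $1$ on $[0,NL]$ and is supported in $[-L,(N+1)L]$, with $\psi'$ and $\psi''$ bounded independently of $N$. The function $\phi=\chi(y)\psi(t)v$ satisfies
\[
(\Delta+\lambda)\phi=\dv_y\big(2\psi v\nabla\chi\big)-\psi v\,\Delta\chi+\chi\big(2\psi'\partial_tv+\psi''v\big).
\]
The derivatives of $\chi$ are supported in $\omega$. The last term lives over two intervals of length $L$, and by periodicity $v$ and $\partial_tv$ are bounded on $(\Omega'\cup\omega)\times\RR$. So its norm is bounded as $N\to\infty$. Lemma \ref{lem:fourier} now gives
\[
\sqrt N\,\|v\|_{L^2(\Omega'\times I)}\le\|\phi\|\le A\sqrt{N+2}\,\|v\|_{L^2(\omega\times I)}+B,
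\]
where $A$ depends only on $\chi$, and $B$ depends on $v$ but not on $N$. Divide by $\sqrt N$ and let $N\to\infty$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We now combine Propositions \ref{prop:tubes} and \ref{prop:control}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the theorem is false. After doubling, we have solutions of $(\Delta+\lambda_j)u_j=0$ on $D_0$, with $\lambda_j\ge0$, such that
\begin{equation}\label{eq:contra}
\|u_j\|_{L^2(D_0)}=1,\qquad\|u_j\|_{L^2(D_0\setminus Q)}\to0 .
\end{equation}
If $(\lambda_j)$ had a bounded subsequence, then by interior elliptic estimates a further subsequence of $(u_j)$ would converge locally uniformly to a solution of a Helmholtz equation. The limit would have norm one on $Q$ and vanish off $Q$. This contradicts analyticity, since $P$ is connected and meets $U$. So $h_j=\lambda_j^{-1/2}\to0$.

Pass to a subsequence with a semiclassical measure $\mu$, as in Section \ref{subsec:measures}. By \eqref{eq:contra}, $\mu$ is a probability measure whose support lies over the compact set $Q$. By invariance, a geodesic starting in $\supp\mu$ remains there as long as it is defined, and is therefore trapped. Thus $\supp\mu\subset K$. We shall show that $\mu(K)=0$.

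Let $F$ be one of the tubes of Proposition \ref{prop:tubes}. Put $\nu=F^*\mu$, and let $e$ be the unit vector along the $t$-axis. No geodesic $F(y,\cdot)$ with $y\in\omega$ is trapped, so
\begin{equation}\label{eq:shell}
\nu\big(\omega\times\RR\times\{e\}\big)=0 .
\end{equation}
Fix $N\ge1$ and set
\[
v_j(y,t)=\frac1N\sum_{k=1}^Ne^{-ik}\,u_j\big(F(y,t+kh_j)\big),\qquad
\kappa_N(\xi)=\Big|\frac1N\sum_{k=1}^Ne^{ik(\xi\cdot e-1)}\Big|^2 .
\]
Expanding the square and using \eqref{eq:corr}, we see that $|v_j|^2\,dy\,dt$ converges vaguely to the projection of $\kappa_N\nu$ to $\Omega\times\RR$. Translations in $t$ preserve both the Helmholtz equation and the periodicity condition, so Proposition \ref{prop:control} applies to each $v_j$. Let $I$ be an open interval of length $L$. Since $\Omega'\times I$ is open and $\omega\times\overline I$ is compact, letting $j\to\infty$ gives
\[
\int_{\Omega'\times I\times S^{n-1}}\kappa_N\,d\nu\ \le\ A^2\int_{\omega\times\overline I\times S^{n-1}}\kappa_N\,d\nu .
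\]
Now let $N\to\infty$. We have $0\le\kappa_N\le1$ and $\kappa_N(e)=1$. At every other unit vector, $\xi\cdot e-1\in[-2,0)$, and so $\kappa_N(\xi)\to0$. By dominated convergence and \eqref{eq:shell},
\[
\nu\big(\Omega'\times I\times\{e\}\big)\le A^2\,\nu\big(\omega\times\overline I\times\{e\}\big)=0 .
\]
As $I$ was arbitrary, $C\times\RR\times\{e\}$ is $\nu$-null, and so its image in $SD_0$ is $\mu$-null. By Proposition \ref{prop:tubes}, finitely many such images cover $K$. Hence $\mu(K)=0$, which is impossible for a probability measure supported in $K$.
\end{proof}

\end{document}
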